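# Statistical and computational thresholds of high-dimensional multi-reference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a Gaussian signal in $\mathbb R^L$ from randomly shifted copies with noise variance $\sigma^2$. When $L/\sigma^2=\alpha\log L$, we determine the sample complexity up to a factor $1+o(1)$, for every $\alpha>0$ and every fixed target error. For $\alpha\le2$ the error jumps from trivial to zero at a sharp threshold, whose exponent changes form at $\alpha=2/3$. For $\sigma^2\gtrsim L$ the sample complexity is of order $\sigma^6/L$. For $\sigma^2\ge\sqrt L$ we give a polynomial-time algorithm that uses $\sigma^6/\sqrt L$ samples up to logarithms, and we prove a matching lower bound for low-degree polynomial estimators.

## 1. Introduction

Let $X\sim N(0,I_L)$. In multi-reference alignment one observes
$$Y_i=R_{\ell_i}X+\sigma Z_i,\qquad i=1,\dots,n.$$
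Here $(R_\ell X)_j=X_{j+\ell}$, the $\ell_i$ are uniform on $\mathbb Z_L$, the $Z_i$ are $N(0,I_L)$, all these variables are independent, and $\sigma$ is known. Put
$$\rho(X,\hat X)=\frac1L\min_\ell\|X-R_\ell\hat X\|^2,\qquad \operatorname{mmse}(n)=\inf_{\hat X}\mathbb E\rho(X,\hat X),$$
$$n^*(\varepsilon)=\min\{n:\operatorname{mmse}(n)\le\varepsilon\},\qquad \lambda=L/\sigma^2 .$$
The estimator $\hat X=0$ has risk 1. Throughout, $\varepsilon\in(0,1)$ is fixed and $L\to\infty$.

### Previous results

For fixed $L$ and large $\sigma$, generic signals require order $\sigma^6$ samples [2, 3]. The polynomial-time algorithm of [2] uses $\sigma^6\operatorname{poly}(L)$ samples. The sharp dependence on $L$ is posed as an open problem in [3].

Romanov, Bendory and Ordentlich [1] studied the model above with $\lambda=\alpha\log L$.

- For $\alpha>2$ they proved $n^*(\varepsilon)\sim\sigma^2/\varepsilon$ in the iterated limit $L\to\infty$, then $\varepsilon\to0$.
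- For $\alpha\le2$ they proved $n^*=\omega(\sigma^2)$, and for $\alpha<1$ they proved $n^*=\Omega(L^{2-\alpha})$. They gave no matching upper bounds.
- Their estimator takes exponential time, and they left open whether a statistical–computational gap exists.

Dou, Fan and Zhou [4] obtained minimax rates for the continuous analogue. For Fourier magnitudes of constant order, their theorems assume either $\sigma^2\gtrsim L$ and $n\gtrsim\sigma^6\log L$, or $\sigma^2\le cL/\log L$ and $n\gtrsim L\sigma^2\log L$. In both cases the assumed sample size exceeds the threshold found below by a factor $L\log L$.

For $\sigma^2\gg\sqrt L$, all previous polynomial-time guarantees that we know of, including those for bispectrum inversion [5], need $n\gtrsim\sigma^6$.

### New results

**Theorem 1 (exact sample complexity).**

**(a)** Let $\lambda=\alpha\log L$ with $0<\alpha\le2$. Put $\beta=1/\alpha-1/2$ and
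$$n_c=\log\log L\times\begin{cases}
L^{2-\alpha},&0<\alpha<2/3,\\
2L^{4/3},&\alpha=2/3,\\
\beta(1+\beta)\sin(\pi\beta)\sqrt{\dfrac{\alpha\log L}{2\pi}}\;L^{(2+\alpha)^2/(8\alpha)},&2/3<\alpha<2,\\[2mm]
\dfrac{\sqrt\pi}{4}\dfrac{L}{\sqrt{\log L}},&\alpha=2.
\end{cases}$$
For every fixed $\delta\in(0,1)$, $\operatorname{mmse}(n)\to1$ if $n\le(1-\delta)n_c$, and $\operatorname{mmse}(n)\to0$ if $n\ge(1+\delta)n_c$. Hence $n^*(\varepsilon)\sim n_c$.

**(b)** Let $\lambda/\log L\to\alpha\in(2,\infty]$ and $\sigma\to\infty$. Let $t_\alpha$ be the largest root of $\log(1+t)=(1-2/\alpha)t$. If $n/\sigma^2\to t\in(0,\infty)$, then $\operatorname{mmse}(n)\to1$ for $t<t_\alpha$, and $\operatorname{mmse}(n)\to1/(1+t)$ for $t>t_\alpha$. Hence
$$n^*(\varepsilon)\sim\sigma^2\max\{t_\alpha,\ 1/\varepsilon-1\}.$$

**Theorem 2 (bounded signal-to-noise ratio).** If $\lambda\le\lambda_0$, then $n^*(\varepsilon)\asymp\sigma^6/L$, with constants depending only on $\varepsilon$ and $\lambda_0$.

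Since one can always add noise, $n^*$ is monotone in $\sigma$. The two theorems therefore determine $n^*$ up to a factor $L^{o(1)}$ along every sequence with $\sigma\to\infty$.

**Theorem 3 (efficient recovery).** There are an absolute constant $C$ and a randomized polynomial-time algorithm with $\mathbb E\rho(X,\hat X)\to0$ whenever
$$n\ge(\log L)^C\max\{L,\ \sigma^6/\sqrt L\}.$$

To state the lower bound, let $x_k=L^{-1/2}\sum_jX_j\omega^{-jk}$ with $\omega=e^{2\pi i/L}$. Let $\mathcal M=(x_0,(|x_k|)_k)$ record the mean and the power spectrum. Since $X$ is identifiable only up to a shift, we use a shift-invariant target, the *bispectrum*
$$B(x)[a,b]=x_a\bar x_b\bar x_{a-b},\qquad a,b\in\mathbb Z_L,$$
computed with $x_0$ replaced by $0$. Any consistent estimator of $X$ yields a consistent estimator of $B(x)$; see Section 7.

**Theorem 4 (low-degree lower bound).** There is an absolute constant $c>0$ with the following property. Suppose that
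$$\max\{n,L\}\le\frac{c\,\sigma^6}{\sqrt L\,D^9\log^3L}.$$
Let $f$ be any matrix of polynomials of degree at most $D$ in the data, whose coefficients may depend on $\mathcal M$. Then
$$\mathbb E\|f-B(x)\|_F^2\ge\big(1-O(L^{-1/2}\log^3L)\big)\,\mathbb E\|B(x)\|_F^2 .$$

Theorem 4 is an unconditional statement about polynomials. It is the standard form of evidence for computational hardness [6], but it does not rule out all polynomial-time algorithms. Up to logarithmic factors, the results are as follows.

| Noise level | Statistical threshold | Algorithm and low-degree bound |
|---|---|---|
| $L^{1/2+\delta}\le\sigma^2\le L/(2\log L)$ | $\sigma^2$ | $\sigma^6/\sqrt L$ |
| $\lambda=\alpha\log L$, $2/3\le\alpha\le2$ | $L^{(2+\alpha)^2/(8\alpha)}$ | $L^{5/2}$ |
| $\lambda=\alpha\log L$, $0<\alpha\le2/3$ | $L^{2-\alpha}$ | $L^{5/2}$ |
| $\sigma^2\gtrsim L$ | $\sigma^6/L$ | $\sigma^6/\sqrt L$ |

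In particular, the transition at $\alpha=2$ does not appear in the last column. For fixed $\alpha>2$ the two thresholds differ by a factor $L^{3/2+o(1)}$.

**Sources of ideas.** The likelihood of one sample is a weakly correlated random energy model [7]. Our sharp lower bounds use the conditional second moment method, as in the all-or-nothing theorem of [8]. The algorithm begins by multiplying cubic terms that share a variable, a device from 3XOR refutation and tensor PCA [9]. It then diagonalizes a conjugated circulant matrix, as in [10]. Theorem 4 rests on the cumulant bound of Schramm and Wein [6], which was applied to other latent-label models in [11].

## 2. Preliminaries

"With high probability" (w.h.p.) means with probability $1-o(1)$. Let $\mathcal T$ be the set of $X$ satisfying
$$\max_k|x_k|^2\le20\log L,\qquad\sum_k|x_k|^4\le3L,\qquad\max_\ell\big|\langle X,R_\ell X\rangle-L\mathbf 1_{\ell=0}\big|\le\sqrt L\log L .$$
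Gaussian tails, the law of large numbers and the Hanson–Wright inequality show that $X\in\mathcal T$ w.h.p. Membership depends only on $\mathcal M$.

Let $\mathcal U=\{X/\|X\|:X\in\mathcal T\}$. For $u,v\in\mathcal U$ and $r_\ell=\langle v,R_\ell u\rangle$, Fourier expansion and Cauchy–Schwarz give
$$\Big|\sum_\ell r_\ell\Big|\le C\log L,\qquad\sum_\ell r_\ell^2\le4.\tag{1}$$
The Gram matrix $\Gamma$ of the vectors $R_\ell u$ has off-diagonal entries $O(L^{-1/2}\log L)$. Its entrywise powers satisfy
$$\|\Gamma\|\le C\log L,\qquad\|\Gamma^{\circ2}\|\le4,\qquad\|\Gamma^{\circ k}-I\|\le L^{-1/3}\quad(k\ge3).\tag{2}$$
The first bound follows by diagonalizing $\Gamma$, and the others from row sums and (1).

If $G\sim N(0,\Gamma)$ and $c_k$ is the vector of $k$-th normalized Hermite coefficients of functions $h_\ell$, Mehler's formula gives
$$\operatorname{Var}\sum_\ell h_\ell(G_\ell)=\sum_{k\ge1}c_k^\top\Gamma^{\circ k}c_k.\tag{3}$$

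For unit vectors put $q(u,v)=\max_\ell\langle v,R_\ell u\rangle$. If $v$ is uniform on the sphere, the spherical cap bound gives
$$\mathbb P(q(u,v)\ge t)\le L(1-t^2)^{(L-1)/2},\qquad0\le t\le1.\tag{4}$$

For upper bounds on the risk it suffices to bound $\rho$ in probability, since any estimator can be projected onto the ball of radius $2\sqrt L$. For lower bounds we use the next lemma.

**Lemma 5.** Let $X'$ be a draw from the posterior of $X$ given the data and any side information. Then
$$\operatorname{mmse}(n)\ge1-L^{-1}\mathbb E\max_\ell\langle X,R_\ell X'\rangle.$$

*Proof.* Given an estimator $\hat X$, let $\tilde X,\tilde X'$ be the shifts of $X,X'$ closest to it. They are conditionally i.i.d. given the available information $\mathcal I$. Hence
$$\mathbb E\|\tilde X-\hat X\|^2\ge L-\mathbb E\|\mathbb E[\tilde X\mid\mathcal I]\|^2=L-\mathbb E\langle\tilde X,\tilde X'\rangle.\qquad\square$$

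In Sections 3–5 we divide the data by $\sigma$ and put $\theta=X/\sigma$. Let $P_\theta$ be the law of one sample, let $Q=N(0,I)$, and let
$$\Lambda_\theta(y)=\frac{dP_\theta}{dQ}(y)=\frac1L\sum_\ell e^{\langle y,R_\ell\theta\rangle-\|\theta\|^2/2}.$$
For shift-invariant statistics we may compute under $P_\theta$ with $y=\theta+Z$.

## 3. Proof of Theorem 1(a)

In this section we allow $\lambda=\alpha\log L+O(L^{-1/3})$. Unless stated otherwise, $u,v\in\mathcal U$, and $\theta$ is a positive multiple of $v$ with $\|\theta\|^2=\lambda+O(L^{-1/3})$. All estimates are uniform over these choices.

### 3.1 A criterion for a sharp threshold

Below, $J$ is the information carried by one sample, and $1/w$ is the squared accuracy a template needs to extract it.

**Proposition 6.** Let $w=\lambda$ or $w=\sqrt\lambda$, and let $J>0$ satisfy $LJ/\lambda\to\infty$. Suppose that there are positive shift-invariant functions $F_u$, with $\log F_u$ being $\sqrt\lambda$-Lipschitz, such that:

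- **(H1)** If $w\|u-v\|^2\to0$, then $\mathbb E_\theta\log F_u=(1+o(1))J$.
- **(H2)** If $q(u,v)\le1-\Delta$ with $\Delta\in(0,1)$ fixed, then $\log\mathbb E_\theta F_u\le o(J)$.
- **(H3)** If $\theta=\sqrt\lambda u$, then $\mathbb E_\theta\log_+(\Lambda_\theta/F_u)=o(J/\log\lambda)$.
- **(H4)** If $q(u,v)\le1-w^{-1+\delta}$ with $\delta\in(0,1)$ fixed, then $\log\mathbb E_Q[F_uF_v]\le o(J/\log\lambda)$.

Then the conclusion of Theorem 1(a) holds with $n_c=L\log w/(2J)$.

*Proof.* By monotonicity, take $n\sim(1\pm\delta)n_c$. Write $F_u^n=\prod_iF_u(Y_i)$. The Gaussian Poincaré inequality gives $\operatorname{Var}_\theta\log F_u\le\lambda$. So under the hypothesis of (H1), Chebyshev's inequality gives
$$\log F_u^n=(1+o(1))nJ\quad\text{w.h.p.}\tag{5}$$

*Above the threshold.* Take a net of $\mathcal U$, contained in $\mathcal U$, of radius $(w\log\lambda)^{-1/2}$ and size at most
$$(3\sqrt{w\log\lambda})^L=e^{(1+o(1))n_cJ}.$$
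Let $\hat u$ maximize $F_u^n$ over the net. By (5), the net point closest to $v=X/\|X\|$ has $\log F_u^n>(1+\delta/2)n_cJ$ w.h.p. By (H2) and Markov's inequality, a point with $q(u,v)\le1-\Delta$ reaches this value with probability at most $e^{-(1+\delta/2-o(1))n_cJ}$. A union bound gives $q(\hat u,v)\to1$ in probability. Thus $\sqrt L\hat u$ is consistent.

*Below the threshold.* Reveal $\|X\|$. W.h.p. $\|\theta\|^2=\alpha\log L+O(L^{-1/3})$, and we rename this number $\lambda$. Now $\theta=\sqrt\lambda v$, where $v$ has the uniform law $\pi$ on the sphere. Put
$$\Lambda_v^n=\prod_i\Lambda_{\sqrt\lambda v}(Y_i),\qquad\mathcal Z=\int\Lambda_v^n\,d\pi(v).$$
For a posterior draw $v'$, the triple $(v,v',Y)$ has density $\Lambda_v^n\Lambda_{v'}^n/\mathcal Z$ with respect to $\pi\otimes\pi\otimes Q^n$.

Let $\eta\to0$ sufficiently slowly. Call $(v,Y)$ *good* if
$$v\in\mathcal U,\qquad\Lambda_v^n\le e^{\eta L}F_v^n,\qquad\Lambda_v^n\le w^{(1-\delta/2)L/2},\qquad\mathcal Z\ge e^{-\eta L}.$$
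Each condition holds w.h.p. The second follows from (H3), Markov's inequality and $nJ/\log\lambda=O(L)$. The third then follows from (5). The fourth holds because $\mathcal Z$ is the density of the data with respect to $Q^n$. Since $(v',Y)$ has the same law as $(v,Y)$, both pairs are good w.h.p.

Put $q_0=1-w^{-1+\delta/4}$. Use the third condition for $v'$, the identity $\mathbb E_{Q^n}\Lambda_v^n=1$, and (4). This gives
$$\mathbb P(\text{both good},\ q(v,v')>q_0)\le e^{\eta L}w^{(1-\delta/2)L/2}\,L\,(2w^{-1+\delta/4})^{(L-1)/2}\to0.$$
For fixed $t>0$, the second condition, (H4) and (4) give
$$\mathbb P(\text{both good},\ t\le q(v,v')\le q_0)\le e^{3\eta L+o(L)}L(1-t^2)^{(L-1)/2}\to0.$$
Lemma 5 now gives $\operatorname{mmse}(n)\to1$. $\square$

To construct $F_u$, define
$$\xi(t)=L^{-1}e^{\sqrt\lambda t-\lambda/2},\qquad\xi_\ell=\xi(\langle y,R_\ell u\rangle),$$
so that $\Lambda_{\sqrt\lambda u}=\sum_\ell\xi_\ell$. For $y=\theta+Z$ we have $\xi_\ell=\xi(G_\ell+a_\ell)$, where $G\sim N(0,\Gamma)$ and $a_\ell=\langle\theta,R_\ell u\rangle$.

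Call $\ell$ *exceptional* if $|a_\ell|>\lambda^{-1/2}$. By (1) there are at most $5\lambda^2$ exceptional indices. Also $\mathbb E_\theta\xi_\ell=e^{\sqrt\lambda a_\ell}/L$. The function $1+t+t^2$ is positive and dominates $e^t$ on $[-1,1]$, so
$$\sum_{\ell\text{ not exceptional}}\mathbb E_\theta\xi_\ell\le\frac1L\sum_\ell(1+\sqrt\lambda a_\ell+\lambda a_\ell^2)\le1+L^{-1+o(1)}.\tag{6}$$

### 3.2 Scalar estimates for $\alpha<2$

Let $g\sim N(0,1)$, and define a measure on $z>0$ by $\nu(h)=L\,\mathbb Eh(\xi(g))$. Then
$$\nu(z)=1,\qquad\nu(z^2)=e^\lambda/L,\qquad\mathbb Eh(\xi(g+\sqrt\lambda))=\nu(zh(z)).$$
Set
$$\chi(z)=z-\log(1+z),\qquad\phi(z)=z\log(1+z)-\chi(z),\qquad J=\nu(\phi).$$
With $\tau=(\log L)^{-10}$, split $z\wedge\lambda$ into
$$h_1(z)=z\wedge\tau,\qquad h_2(z)=((z\wedge\lambda)-\tau)_+.$$
Put $J_1=\nu(h_1^2)/2$ and $J_2=\nu(\chi\circ h_2)$.

**Lemma 7.** We have
$$J\sim\begin{cases}L^{\alpha-1}/2,&\alpha<2/3,\\ L^{-1/3}/4,&\alpha=2/3,\\[1mm] \dfrac{\pi\,L^{-(2-\alpha)^2/(8\alpha)}}{\beta(1+\beta)\sin(\pi\beta)\sqrt{2\pi\lambda}},&2/3<\alpha<2.\end{cases}$$
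Moreover, for some $\gamma=\gamma(\alpha)>0$,
$$\nu(z\log(1+tz))\le Ct^\gamma J\qquad(0<t\le1),\tag{7}$$
$$J_1+J_2=\nu(\chi)+o(J)=O(J),\qquad J_1J_2=o(J^2).\tag{8}$$

*Proof.* Suppose $\alpha\le2/3$. Under the probability measure proportional to $z^2\nu(dz)$, we have $\log z\sim N(3\lambda/2-\log L,\lambda)$. So the mass of $[\tau,1/\tau]$ tends to $0$. The mass of $(0,\tau)$ tends to $1$ if $\alpha<2/3$, and to $1/2$ if $\alpha=2/3$.

The functions $\phi/z^2$, $\chi/z^2$ and $h_1^2/(2z^2)$ are bounded. They equal $1/2+o(1)$ on $(0,\tau)$ and $o(1)$ on $(1/\tau,\infty)$. The function $\chi(h_2)/z^2$ is bounded and is $o(1)$ on both sets. This gives the asymptotics of $J$, and gives (8) with $J_2=o(J)$. The bound $\log(1+tz)\le tz$ gives (7).

Suppose $\alpha>2/3$, so $0<\beta<1$. The density of $\nu$ is
$$A\,z^{-2-\beta_L}e^{-(\log z)^2/(2\lambda)},\qquad\beta_L=\frac{\log L}{\lambda}-\frac12\to\beta,\qquad A\sim\frac{L^{-(2-\alpha)^2/(8\alpha)}}{\sqrt{2\pi\lambda}}.$$
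Dominated convergence and two integrations by parts give
$$\frac JA\to\int_0^\infty\phi(z)z^{-2-\beta}dz=\frac1{\beta(1+\beta)}\int_0^\infty\frac{z^{-\beta}}{1+z}dz=\frac{\pi}{\beta(1+\beta)\sin\pi\beta}.$$
Both $h_1^2$ and $\chi\circ h_2$ are at most $\min(z,z^2)$, and they tend pointwise to $0$ and $\chi$ respectively. So (8) holds with $J_1=o(J)$. For (7), drop the last factor of the density and rescale $z$. $\square$

In particular $J=L^{-c+o(1)}$ for some $0<c<1$. Hence errors of size $L^{-1+o(1)}$, $J^2L^{o(1)}$ or $JL^{-1/3+o(1)}$ are smaller than $J$ by a power of $L$.

### 3.3 The hypotheses for $\alpha<2$

Take $w=\lambda$ and $F_u=\sum_\ell(\xi_\ell\wedge\lambda)$. The gradient of $\log F_u$ is $\sqrt\lambda$ times a subconvex combination of unit vectors, so the Lipschitz condition holds. By Lemma 7, $L\log\lambda/(2J)$ is asymptotic to the $n_c$ of Theorem 1.

**(H2) and (H4).** If $q(u,v)\le1-\Delta$ with $0<\Delta\le1$, then $\sqrt\lambda a_\ell\le\lambda-\lambda\Delta+1$ for all $\ell$. Using $t\wedge1\le2\log(1+t)$ and (7),
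$$\mathbb E_\theta(\xi_\ell\wedge\lambda)\le e\,\nu\big(z\,(e^{-\lambda\Delta}z\wedge\lambda)\big)\le C\lambda Je^{-\gamma\lambda\Delta}.$$
Apply this to the exceptional indices, and (6) to the rest:
$$\mathbb E_\theta F_u\le1+L^{-1+o(1)}+C\lambda^3Je^{-\gamma\lambda\Delta}.$$
This proves (H2). It also proves (H4), because $F_v\le\Lambda_{\sqrt\lambda v}$.

**(H3).** Either $\Lambda_\theta=F_u$ or $F_u\ge\lambda$. Therefore
$$0\le\log(\Lambda_\theta/F_u)\le\sum_\ell\mathbf 1_{\xi_\ell>\lambda}\log(1+\xi_\ell/\lambda).$$
The term $\ell=0$ has mean at most $\nu(z\log(1+z/\lambda))$. For $\ell\ne0$ we have $\sqrt\lambda a_\ell=o(1)$, so these terms have total mean at most $\nu(\mathbf 1_{2z>\lambda}\log(1+2z/\lambda))$. Both quantities are $O(J\lambda^{-\gamma})$ by (7).

**(H1).** Suppose $\lambda\|u-v\|^2\to0$. Put
$$f_0=\xi_0\wedge\lambda,\qquad S=\sum_{\ell\ne0}h_1(\xi_\ell)-1,\qquad V=\sum_{\ell\ne0}h_2(\xi_\ell).$$
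Then
$$\log F_u=\log\Big(1+\frac{f_0}{1+S+V}\Big)+(S+V)-\chi(S+V).\tag{9}$$

*Step 1: single terms.* We have $a_0=\sqrt\lambda+o(\lambda^{-1/2})$ and $\max_{\ell\neq0}|a_\ell|=o(1)$. By (1), all but $O(\lambda\sqrt L)$ indices satisfy $|a_\ell|\le L^{-1/4}$. A shift by $a\in[-1,1]$ changes the standard normal density by a factor $e^{O(|a|\sqrt{\log L})}$ on $|g|\le10\sqrt{\log L}$. So for any function $0\le h\le L$,
$$\begin{aligned}\sum_{\ell\ne0}\mathbb Eh(\xi_\ell)&=(1+o(1))\nu(h)+O(L^{-9}),\\ \mathbb Eh(\xi_0)&=(1+o(1))\nu(zh)+O(L^{-9}).\end{aligned}\tag{10}$$

*Step 2: means and variances.* Let $0\le h(z)\le z$ and $|a|\le1$. The Hermite coefficients of $h(\xi(\cdot+a))$ of orders $0,1,2$ are bounded by
$$Ce^{\sqrt\lambda}\,\mathbb E[\xi(g)(1+g^2)]=L^{-1+o(1)}.$$
Up to normalization, these are the derivatives of $a\mapsto\mathbb Eh(\xi(g+a))$ of the same orders. Taylor's formula and (1) give the first estimate below, and (2) and (3) give the second:
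$$\mathbb E\sum_{\ell\ne0}h(\xi_\ell)=\nu(h)+O(L^{-1+o(1)}),$$
$$\operatorname{Var}\sum_{\ell\ne0}h(\xi_\ell)=(1+O(L^{-1/3}))\sum_{\ell\ne0}\mathbb Eh(\xi_\ell)^2+O(L^{-1+o(1)}).$$
By (7), $\nu((z-\lambda)_+)=o(J)$ and $\nu((z-\tau)_+)=O(J/\tau)$. Hence $\mathbb ES$ and $\mathbb EV$ are $O(J/\tau)$. Using also (10) and $h_2^2\le\lambda h_2$, we get
$$\mathbb E(S+V)=o(J),\qquad\mathbb ES^2=2J_1+o(J),\qquad\mathbb E\Big[V^2-\sum_{\ell\ne0}h_2(\xi_\ell)^2\Big]=o(J).\tag{11}$$

*Step 3: concentration of $S$.* We have $\|\nabla_yS\|^2\le\|\Gamma\|\lambda\tau(1+S)$. Thus $\sqrt{1+S}$ is $C(\log L)^{-4}$-Lipschitz, and its median is $1+O(\sqrt J)$ by (11). Gaussian concentration gives
$$\mathbb P(|S|>1/\log L)\le e^{-c\log^6L}.$$
All variables below have second moments $L^{O(1)}$. By Cauchy–Schwarz, this event contributes $o(J)$ to their means, so we may ignore it.

*Step 4: the last term of (9).* Since $\chi''(z)=(1+z)^{-2}$, we have
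$$0\le\chi(V)-\sum_{\ell\ne0}\chi(h_2(\xi_\ell))\le V^2-\sum_{\ell\ne0}h_2(\xi_\ell)^2.$$
So $\mathbb E\chi(V)=J_2+o(J)$ by (10) and (11). Also $\mathbb E\chi(S)=J_1+o(J)$ by Step 3. For $|S|\le1/2$,
$$|\chi(S+V)-\chi(S)-\chi(V)|=\Big|\int_0^S\!\!\int_0^V\frac{dt\,ds}{(1+s+t)^2}\Big|\le4|S|(V\wedge1)\le C|S|\sqrt{\chi(V)}.$$
The right side has mean $o(J)$, by Cauchy–Schwarz and (8). Therefore $\mathbb E\chi(S+V)=\nu(\chi)+o(J)$.

*Step 5: the first term of (9).* By Step 3 we may assume $1+S+V\ge1-o(1)$. The term is then at most $(1+o(1))\log(1+f_0)$. In the other direction, for $|G_0|\le10\sqrt{\log L}$,
$$\mathbb E[1+S+V\mid G_0]\le\frac1L\sum_{\ell\ne0}e^{\sqrt\lambda(a_\ell+\Gamma_{0\ell}G_0)}=1+o(1).$$
The map $t\mapsto\log(1+f_0/t)$ is convex and decreasing. By Jensen's inequality, the conditional mean of the term is at least $(1-o(1))\log(1+f_0)$. By (10) and (7), its mean is therefore $\nu(z\log(1+z))+o(J)$.

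Adding the three terms of (9) gives
$$\mathbb E_\theta\log F_u=\nu(z\log(1+z))-\nu(\chi)+o(J)=(1+o(1))J.$$

### 3.4 The hypotheses for $\alpha=2$

Now $\log\xi(t)=\sqrt\lambda t-\lambda+o(1)$. Take
$$w=\sqrt\lambda,\qquad J=\sqrt{\lambda/(2\pi)},\qquad M=e^{\sqrt\lambda\log\lambda},\qquad F_u=1+\sum_\ell(\xi_\ell\wedge M).$$
Again $L\log w/(2J)$ is asymptotic to the stated $n_c$. We use the bound $z\wedge M\le Mz^t$ for $0\le t\le1$.

**(H2).** If $\langle v,R_\ell u\rangle\le1-\Delta$, the choice $t=\Delta$ gives $\mathbb E_\theta(\xi_\ell\wedge M)\le CMe^{-\lambda\Delta^2/2}$. Together with (6), this gives $\mathbb E_\theta F_u\le2+o(1)$.

**(H1).** Here $\langle v,R_\ell u\rangle=o(1)$ for $\ell\ne0$. By the bound just proved, these terms have total mean $O(1)$, so they change $\mathbb E_\theta\log F_u$ by $O(1)$. Also $a_0=\sqrt\lambda+o(1)$, so $\log\xi_0=\sqrt\lambda(G_0+o(1))$. Thus
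$$\mathbb E_\theta\log(1+(\xi_0\wedge M))\sim\sqrt\lambda\,\mathbb E(G_0)_+=J.$$

**(H3).** We have $\log_+(\Lambda_\theta/F_u)\le\log_+(\xi_0/M)+\sum_{\ell\ne0}\xi_\ell$, which has mean $O(1)$.

**(H4).** Let $g,g'_\ell$ be standard normals with correlation $r_\ell=\langle v,R_\ell u\rangle$. Then
$$\mathbb E_Q[F_uF_v]\le3+\sum_\ell L\,\mathbb E\big[(\xi(g)\wedge M)(\xi(g_\ell')\wedge M)\big].$$
A summand with $|r_\ell|\le1/\lambda$ is at most $e^{\lambda r_\ell}/L\le e/L$. There are at most $4\lambda^2$ other summands. With $t=1/2$, each is at most $2M^2e^{-\lambda(1-r_\ell)/4}$, and $\lambda(1-r_\ell)\ge\lambda^{(1+\delta)/2}$. Hence $\mathbb E_Q[F_uF_v]=O(1)$.

This completes the proof of Theorem 1(a). $\square$

## 4. Proof of Theorem 1(b)

Here $n\lambda\sim tL$, $n\log L=(t/\alpha+o(1))L$, and $n=o(L)$. Put
$$\psi(t)=(1-2/\alpha)t-\log(1+t).$$
This function is convex and vanishes at $0$. It is negative on $(0,t_\alpha)$ and positive beyond $t_\alpha$.

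Let $\pi$ now denote the prior $N(0,\sigma^{-2}I)$ of $\theta$. Draw a signal $\theta'$ and labels $s\in\mathbb Z_L^n$ from their joint posterior, whose unnormalized weight is
$$L^{-n}\prod_ie^{\langle R_{-s_i}Y_i,\theta'\rangle-\|\theta'\|^2/2}\,\pi(d\theta').$$
Let $\mathcal Z$ be the total weight. By equivariance, assume that all true shifts are zero. W.h.p. we have $X\in\mathcal T$ and $\|\theta'\|^2\le2\lambda$, the latter because $\theta'$ has marginal law $\pi$. As before, $\mathcal Z\ge e^{-o(L)}$ w.h.p.

Fix a small $\eta>0$. Let $p_j$ be the fraction of samples with label $j$, and call $j$ *heavy* if $p_j>\eta$. The *pattern* of $s$ consists of the set $A$ of samples with heavy labels, together with those labels. The number of patterns is at most
$$(L+1)^{1/\eta}(1+1/\eta)^n=e^{o(L)}.$$
For a pattern, put $p=|A|/n$ and $P=\sum_{j\text{ heavy}}p_j^2\le p^2$.

**Heavy samples.** For a fixed pattern, $\sum_{i\in A}R_{-s_i}Y_i$ is Gaussian with covariance $pnI$, and its mean has squared norm $n^2\lambda(P+o(1))$. Concentration of the norm and a union bound show that w.h.p., for all patterns,
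$$\Big\|\sum_{i\in A}R_{-s_i}Y_i\Big\|^2=nL(tP+p+o(1)).$$
A Gaussian integral then gives
$$\begin{aligned}W_A&:=L^{-|A|}\int\prod_{i\in A}e^{\langle R_{-s_i}Y_i,\theta'\rangle-\|\theta'\|^2/2}\,d\pi(\theta')\\&=L^{-|A|}\Big(1+\frac{|A|}{\sigma^2}\Big)^{-L/2}\exp\frac{\|\sum_{i\in A}R_{-s_i}Y_i\|^2}{2(\sigma^2+|A|)}\\&=\exp\Big\{\frac L2\Big[\psi(pt)-\frac{t^2(p^2-P)}{1+pt}+o(1)\Big]\Big\}.\end{aligned}$$
The labelling $s=0$ shows that also $\mathcal Z\ge e^{L\psi(t)/2-o(L)}$.

**Other samples.** Fix a labelling and a point $\theta'$ with $\|\theta'\|^2\le2\lambda$. Averaging the factors with $i\notin A$ over their noise gives
$$\exp\Big(n\Big\langle\sum_{j\text{ not heavy}}p_jR_{-j}\theta,\ \theta'\Big\rangle\Big)\le e^{3t\sqrt\eta L},\tag{12}$$
because the sum has squared norm at most $\lambda(\eta+o(1))$. A pattern has at most $L^{n-|A|}$ completions. Apply Markov's inequality conditionally on $\theta$ and $(Y_i)_{i\in A}$, and take a union bound over patterns. W.h.p., every pattern has total weight at most $W_Ae^{4t\sqrt\eta L}$ on $\{\|\theta'\|^2\le2\lambda\}$.

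Compare this with the two lower bounds on $\mathcal Z$, and use $\psi(pt)\le p\psi(t)$. The posterior draw satisfies, w.h.p.,
$$p\psi(t)-\frac{t^2(p^2-P)}{1+t}\ge\max\{0,\psi(t)\}-9t\sqrt\eta.\tag{13}$$

**The case $t>t_\alpha$.** Inequality (13) forces $p=1-O(\sqrt\eta)$ and $P=1-O(\sqrt\eta)$. So $s$ equals a constant $j$ outside a set of at most $\delta n$ samples, where $\delta=O(\sqrt\eta)$.

There are $e^{O(\delta L)+o(L)}$ such labellings. By Gaussian concentration, w.h.p. all of them satisfy
$$\Big\|\sum_i(R_{-s_i}-R_{-j})Y_i\Big\|\le2\delta n\|\theta\|+C\sqrt{\delta nL}=O(n\sqrt{\delta\lambda}).$$
Since $\eta$ is arbitrary, the estimator $(\sigma^2+n)^{-1}\sum_iR_{-s_i}Y_i$ of $\theta$ is within $o(\sqrt\lambda)$ of a shift of the Bayes estimator for known shifts. The squared error of the latter, divided by $\lambda$, tends to $1/(1+t)$ in probability. Thus $\limsup\operatorname{mmse}(n)\le1/(1+t)$. The matching bound
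$$\operatorname{mmse}(n)\ge\frac{L^{-2/L}}{1+n/\sigma^2}$$
is proved in [1, Section 5].

**The case $t<t_\alpha$.** Now (13) forces $p=O(\sqrt\eta)$. Since $\eta$ is arbitrary, $\max_jp_j\to0$ in probability.

Fix $\delta>0$. Consider configurations with $\max_jp_j\le\eta$, $\|\theta'\|^2\le2\lambda$, and $q(\theta/\|\theta\|,\theta'/\|\theta'\|)\ge\delta$. By (12) and (4), their expected total weight is at most
$$e^{3t\sqrt\eta L}L(1-\delta^2)^{(L-1)/2}.$$
For small $\eta$ this is exponentially small, whereas $\mathcal Z\ge e^{-o(L)}$. Lemma 5 gives $\operatorname{mmse}(n)\to1$. $\square$

## 5. Proof of Theorem 2

Note that $\sigma^6/L=L^2/\lambda^3$.

**Upper bound.** Let $H_3(t)=t^3-3t$, and for $u\in\mathcal U$ put $T_u(y)=\sum_\ell H_3(\langle y,R_\ell u\rangle)$. Suppose $X\in\mathcal T$, and put $v=X/\|X\|$ and $r_\ell=\langle v,R_\ell u\rangle$. The identity
$$H_3(g+a)=H_3(g)+3a(g^2-1)+3a^2g+a^3,$$
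together with (1)–(3), gives
$$\mathbb E_\theta T_u=\|\theta\|^3\sum_\ell r_\ell^3,\qquad\operatorname{Var}_\theta T_u\le CL.$$

Fix $\delta>0$ and a $\delta$-net in $\mathcal U$ of size at most $(3/\delta)^L$. Split the data into $k=\lceil C_\delta L\rceil$ blocks of $\lceil C_\delta L/\lambda^3\rceil$ samples. Each block average of $T_u$ is within $\delta\lambda^{3/2}$ of its mean with probability at least $3/4$. The median of these averages fails to be this close with probability at most $e^{-k/8}$. So w.h.p. it is this close for every net point. Let $\hat u$ maximize the median.

The net point closest to $v$ has $r_0\ge1-\delta^2/2$ and $|r_\ell|\le\delta+o(1)$ for $\ell\ne0$. By (1) it has $\sum_\ell r_\ell^3\ge1-O(\delta)$. The same bound therefore holds for $\hat u$.

On the other hand, for any $u\in\mathcal U$ at most $4/\delta^2$ indices have $|r_\ell|>\delta$. The corresponding vectors $R_\ell u$ are orthonormal up to $o(1)$, so these $r_\ell^2$ sum to at most $1+o(1)$. Hence
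$$\sum_\ell r_\ell^3\le q(u,v)_++4\delta+o(1).$$
It follows that $q(\hat u,v)\ge1-O(\delta)$, and $\sqrt L\hat u$ has risk $O(\delta)$.

**Lower bound.** Reveal $\mathcal M$, and condition on a value for which $X\in\mathcal T$. The other values contribute $o(1)$ in Lemma 5. Let $X''$ be a conditionally independent copy of $X$, and put $\theta''=X''/\sigma$.

We bound $\mathrm{KL}(P_\theta\|P_{\theta''})$ by the method of [3]. The two signals have the same zero-frequency component, and removing it does not change the divergence. After removing it, Jensen's inequality gives $\Lambda_{\theta''}\ge e^{-\|\theta''\|^2/2}\ge c$. Therefore
$$\mathrm{KL}(P_\theta\|P_{\theta''})\le C\,\mathbb E_Q(\Lambda_\theta-\Lambda_{\theta''})^2=\frac{2C}L\sum_\ell\big(e^{\langle\theta,R_\ell\theta\rangle}-e^{\langle\theta,R_\ell\theta''\rangle}\big).$$
Both sequences of exponents sum to zero. They also have the same sum of squares, namely $L\sigma^{-4}\sum_{k\ne0}|x_k|^4\le3\lambda^2$. So the Taylor terms of orders $0,1,2$ cancel, and the divergence is at most $C\lambda^3/L$.

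Let $X'$ be a posterior draw. Data processing and convexity give
$$I(X;X')\le I(X;Y_1,\dots,Y_n)\le Cn\lambda^3/L.$$
For the independent pair, $\langle X,R_\ell X''\rangle-x_0^2$ is a sum of independent centered terms bounded by $2|x_k|^2$. By Hoeffding's lemma, for $a>0$,
$$\mathbb E\exp\big(a\max_\ell\langle X,R_\ell X''\rangle\big)\le Le^{ax_0^2+Ca^2L}.$$
The Donsker–Varadhan inequality, optimized over $a$, now gives
$$\mathbb E\max_\ell\langle X,R_\ell X'\rangle\le x_0^2+C\sqrt{L\,(n\lambda^3/L+\log L)}.$$
By Lemma 5, $\operatorname{mmse}(n)\ge1-C\sqrt{nL/\sigma^6}-o(1)$. $\square$

## 6. Proof of Theorem 3

By adding noise, we may assume $\sigma^2\ge\sqrt L$. We use five independent batches, each of size
$$n\ge\frac{\sigma^6}{\eta\sqrt L},\qquad\eta=(\log L)^{-C_1},$$
where $C_1$ is a large absolute constant. Put $s=\sigma^3/\sqrt n$. Then $s^2\le\eta\sqrt L$ and $n\ge L$. The noise in one empirical bispectrum entry has size about $s$, so it may exceed the entry by a factor of nearly $L^{1/4}$.

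### The algorithm

Let $y$ denote the Fourier transform of a sample, with its zero frequency set to $0$. Let $\hat B_j$ be the average of $B(y)$ over batch $j$; this matrix is Hermitian. Write $\operatorname{ph}(z)=z/|z|$, with $\operatorname{ph}(0)=1$, and put $\tau=(\log L)^{-5}$.

1. From batch 1, compute $m_a=(\text{average of }|y_a|^2-\sigma^2)_+^{1/2}$. Let $K=\{a:m_a\ge\tau\}$.
2. For each $h\in\mathbb Z_L$, compute a top unit eigenvector $v_h$ of
$$M_h[a,b]=\hat B_1[a,b]\,\overline{\hat B_2[a+h,b+h]}.$$
Form $M_h'$ in the same way from batches 3 and 4. Set $p_h(a)=\operatorname{ph}((M_h'v_h)_a)$.
3. Draw i.i.d. standard complex Gaussians $g_h$. Define the $K\times K$ matrix $H_0[a,a+h]=g_hp_h(a)$. Let $z$ be a top unit eigenvector of $H=H_0+H_0^*$, padded with zeros. Set $\tilde x_a=m_a\operatorname{ph}(z_a)$.
4. Compute $T=\sum_{a,b}\hat B_5[a,b]\overline{B(\tilde x)[a,b]}$. Output the real part of the inverse Fourier transform of $\overline{\operatorname{ph}(T)}\,\tilde x$, projected onto the ball of radius $2\sqrt L$.

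This takes $O(nL^2)$ arithmetic operations and $L+1$ eigenvector computations in dimension at most $L$.

### Analysis

In this section $\lesssim$ hides powers of $\log L$ whose exponents do not depend on $C_1$. We condition on an $X\in\mathcal T$ for which at least $0.9L$ frequencies have $|x_k|\ge1/4$ and at most $5\tau^2L$ have $|x_k|\le2\tau$. These properties hold w.h.p., also after we replace $x_0$ by $0$. That replacement has a negligible effect on $\rho$. Write $B=B(x)$.

We use two standard inequalities.

- A polynomial $W$ of degree at most 3 in Gaussian variables, with values in a normed space, satisfies $(\mathbb E\|W\|^p)^{1/p}\le Cp^{3/2}(\mathbb E\|W\|^2)^{1/2}$ for $p\ge2$ [12, Section 3.2]. Hence $\|W\|\lesssim(\mathbb E\|W\|^2)^{1/2}$ with probability $1-L^{-10}$.
- If $W=\sum_iW_i$ is a sum of independent centered $L\times L$ matrices, then by [13]
$$(\mathbb E\|W\|^2)^{1/2}\le C\sqrt{\log L}\,\max\{\|\mathbb EWW^*\|,\|\mathbb EW^*W\|\}^{1/2}+C\log L\,\big(\mathbb E\max_i\|W_i\|^2\big)^{1/2}.\tag{14}$$

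**Lemma 8.** Let $N=\hat B_j-B$. Fix a unit vector $v$ and a matrix $A$ with entries of modulus at most 1. With probability $1-O(L^{-8})$,
$$\max_{a,b}|N[a,b]|\lesssim s,\qquad\|(N\circ A)v\|_\infty\lesssim s,\qquad\|N\circ A\|\lesssim s\sqrt L .$$

*Proof.* By shift invariance, take $y=x+\sigma\zeta$. At nonzero frequencies, $\mathbb E\zeta_j\bar\zeta_k=\mathbf 1_{j=k}$ and $\zeta_{-k}=\bar\zeta_k$.

The entry $B(y)[a,b]$ is the product of $y$ over the zero-sum multiset $\{a,-b,b-a\}$. It vanishes if this multiset contains $0$. Otherwise no two of its elements sum to zero, so the entry has mean $B[a,b]$.

By Wick's formula, the covariance of two entries is a sum over nonempty matchings of equal frequencies between their multisets. A matching of size $k$ contributes $\lesssim\sigma^{2k}$. A matching of size two forces the multisets to coincide. So the covariance is $\lesssim\sigma^2$ for distinct multisets and $\lesssim\sigma^6$ for equal ones.

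Each multiset occurs at most three times in a given row or column. Thus the covariance matrix of any row or column of $B(y)$ has norm
$$\lesssim\sigma^6+L\sigma^2\le2\sigma^6.$$
Each entry of $N$, and each entry of $(N\circ A)v$, therefore has second moment $\lesssim s^2$. The polynomial tail bound gives the first two claims.

For $W=N\circ A$, summing over columns or rows bounds $\|\mathbb EWW^*\|$ and $\|\mathbb EW^*W\|$ by $\lesssim Ls^2$. Bound the norm of each summand by $L$ times its largest entry. The last term of (14) is then
$$\lesssim\frac{L\sigma^3}{n}\log^{3/2}(nL)\lesssim s\sqrt L,$$
since $n\ge L$. The polynomial tail bound gives the third claim. $\square$

**Step 1.** The error in $m_a^2$ is $\lesssim\sigma^2/\sqrt n=s/\sigma\le\sqrt\eta$. So w.h.p.
$$\max_a\big|m_a-|x_a|\big|\lesssim\eta^{1/4}.\tag{15}$$
For large $C_1$, every $a\in K$ has $|x_a|\ge\tau/2$, and $|K^c|\le5\tau^2L$.

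**Step 2.** Put $w_h(a)=x_a\bar x_{a+h}$, so that $cL\le\|w_h\|^2\le3L$. The noiseless version of $M_h$ is
$$M_h^0[a,b]=B[a,b]\overline{B[a+h,b+h]}=w_h(a)\,|x_{a-b}|^2\,\overline{w_h(b)}.$$
The circulant matrix $(|x_{a-b}|^2)_{a,b}$ has eigenvalues $\langle X,R_\ell X\rangle+O(\log L)$. It therefore differs from the all-ones matrix by $\lesssim\sqrt L$ in norm, and
$$\|M_h^0-w_hw_h^*\|\lesssim\sqrt L.$$
With $N_j=\hat B_j-B$, we have
$$(M_h-M_h^0)[a,b]=N_1[a,b]\overline{\hat B_2[a+h,b+h]}+B[a,b]\overline{N_2[a+h,b+h]}.$$
Apply Lemma 8 to each term, conditioning on batch 2 for the first. This gives $\|M_h-M_h^0\|\lesssim s(1+s)\sqrt L\lesssim\eta L$. By the Davis–Kahan theorem, w.h.p. for all $h$ there is a unit scalar $c_h$ with
$$\big\|v_h-c_hw_h/\|w_h\|\big\|\lesssim\eta.$$

The multiplication by $M_h'$ turns this into an entrywise bound. Since $v_h$ is independent of $M_h'$, Lemma 8 gives
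$$\|(M_h'-M_h^0)v_h\|_\infty\lesssim s(1+s)\lesssim\eta\sqrt L.$$
The rows of $M_h^0$ have norm $\lesssim\sqrt L$. So, up to an error $\lesssim\eta\sqrt L$, the entry $(M_h'v_h)_a$ equals
$$c_hw_h(a)\cdot\frac1{\|w_h\|}\sum_b|x_{a-b}|^2|x_b|^2|x_{b+h}|^2 .$$
The factor after the dot is real and at least $c\sqrt L$, because at least $0.7L$ summands are bounded below by a constant. Writing $\varphi_a=\operatorname{ph}(x_a)$, we obtain
$$|p_h(a)-c_h\varphi_a\bar\varphi_{a+h}|\lesssim\eta\qquad(a,\,a+h\in K).\tag{16}$$
Fix $C_1$ so large that the errors in (15) and (16) are at most $\eta'=(\log L)^{-20}$.

**Step 3.** The unknown phases $c_h$ are absorbed by the random weights, since the $g_hc_h$ are again i.i.d. standard complex Gaussians. Put
$$\Phi=\operatorname{diag}(\varphi),\qquad G_0[a,a+h]=g_hc_h,\qquad G=G_0+G_0^*.$$
Then $H=(\Phi G\Phi^*)_{K\times K}+E$. By (16), $E$ is the sum of $\sum_hg_hE_h$ and its adjoint, where each $E_h$ is a weighted shift of norm at most $\eta'$. By (14) and Markov's inequality, $\|E\|\le\eta'\sqrt L\log L$ w.h.p.

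The circulant $G$ has eigenvectors $(L^{-1/2}\omega^{a\ell})_a$, and its eigenvalues are i.i.d. $N(0,2L)$. The top two of $L$ independent standard normals differ by order $(\log L)^{-1/2}$ in probability. So w.h.p. $\|G\|\le\sqrt L\log L$, and the top eigenvalue $\mu$ exceeds all others by at least $\sqrt L/\log L$.

Let $\ell$ be the index of $\mu$. The top eigenvector $f$ of $\Phi G\Phi^*$ has entries $f_a=L^{-1/2}\varphi_a\omega^{a\ell}$. Its normalized restriction to $K$ has squared overlap $|K|/L$ with $f$. Testing $H$ on this restriction gives
$$\mu-2\|G\|\frac{|K^c|}L-2\|E\|\le z^*\Phi G\Phi^*z\le\mu-\frac{\sqrt L}{\log L}\big(1-|\langle z,f\rangle|^2\big).$$
Hence $\|z-c_*f\|^2\le C(\log L)^{-8}$ for some unit scalar $c_*$.

Let $x'_a=\omega^{a\ell}x_a$, the Fourier transform of a shift of the signal. We have $|\operatorname{ph}(z_a)-c_*\sqrt Lf_a|\le2\sqrt L|z_a-c_*f_a|$. Together with (15), this gives
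$$\|\tilde x-c_*x'\|^2\le CL(\log L)^{-7}.$$

**Step 4.** We have $B(c_*x')=\bar c_*B$ and $\|B\|_F\ge cL$. The entries of $\tilde x$ and $x'$ are $O(\sqrt{\log L})$, so
$$\|B(\tilde x)-\bar c_*B\|_F\le C\sqrt L\log L\,\|\tilde x-c_*x'\|=o(L).$$
The contribution of $N_5$ to $T$ is $\tilde x^*(N_5\circ A)\tilde x$, where $A[a,b]=\tilde x_{a-b}$. By Lemma 8 it is $\lesssim sL^{3/2}\le L^{7/4}$. Therefore $T=c_*\|B\|_F^2(1+o(1))$, and $\overline{\operatorname{ph}(T)}\,\tilde x$ is within $o(\sqrt L)$ of $x'$. Thus $\rho\to0$ in probability, and hence in expectation. $\square$

## 7. Proof of Theorem 4

We use the following theorem of Schramm and Wein [6, Theorem 2.2 and Section 2.5]. Suppose one observes $S+Z$, where $Z$ is standard Gaussian noise independent of the random vector $S$. Let $b$ be a real function of $S$. Then
$$\mathbb Eb^2-\inf_{\deg f\le D}\mathbb E(f-b)^2\le\sum_{d=0}^D\frac1{d!}\sum_{e_1,\dots,e_d}\kappa(b,S_{e_1},\dots,S_{e_d})^2,$$
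where $\kappa$ denotes the joint cumulant.

Cumulants are multilinear. With squared absolute values, the bound therefore extends to complex $b$, and the inner sum may be computed in any unitary basis.

Condition on $\mathcal M$, and assume $\max_k|x_k|^2\le U:=20\log L$. The complementary event has probability $O(L^{-9})$ and contributes $o(1)$ to $\mathbb E\|B\|_F^2\asymp L^2$. Given $\mathcal M$, the phases at nonzero frequencies are independent and uniform, subject to $x_{-k}=\bar x_k$. If $L$ is even, $x_{L/2}$ has a uniform sign.

We work in the Fourier basis and sum over the entries of $B$. It suffices to prove
$$\sum_{d=0}^D\frac{\sigma^{-2d}}{d!}\sum\big|\kappa\big(x_{k_1}x_{k_2}x_{k_3},\ x_{j_1}\omega^{j_1\ell_{i_1}},\dots,x_{j_d}\omega^{j_d\ell_{i_d}}\big)\big|^2\le CU^3L^{3/2}.\tag{17}$$
The inner sum is over nonzero $k_1,k_2,k_3$ with zero sum, frequencies $j_1,\dots,j_d$, and sample indices $i_1,\dots,i_d$.

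**Which cumulants are nonzero.** Associate one vertex with the target, and one with each of the $m$ distinct samples that occur. Attach the $d+3$ frequencies to their vertices as half-edges. A nonzero cumulant has the following five properties.

1. *Every frequency is nonzero.* Otherwise one argument is the constant $x_0$, and a cumulant of two or more variables with a constant argument vanishes.
2. *The frequencies at each vertex sum to zero.* For a sample, this follows from invariance under $\ell_i\mapsto\ell_i+1$.
3. *Every sample vertex has degree at least three, so $m\le d/3$.* Degree one is excluded by properties 1 and 2. In degree two the frequencies are $j$ and $-j$. In the moment–cumulant formula, every partition that separates these two arguments contributes zero, by averaging over $\ell_i$. The remaining partitions give the cumulant in which the two arguments are replaced by their product. That product is the constant $|x_j|^2$, so the cumulant vanishes.
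4. *The half-edges can be paired so that paired frequencies sum to zero.* This follows from invariance under rotating each phase and, for even $L$, under flipping the sign of $x_{L/2}$. In particular $d\ne0$, so $d\ge3$.
5. *The vertices cannot be split into two nonempty classes that share no frequency up to sign.* Otherwise the arguments split into two independent families.

A pairing as in property 4 gives a multigraph with $m+1$ vertices and $(d+3)/2$ edges. The frequencies form a nowhere-zero $\mathbb Z_L$-flow on it, so it has no bridge.

Choose a pairing with the fewest components. We claim that its graph is connected. If not, property 5 gives two edges in different components that carry the same frequency up to sign. Exchange their partners so that paired frequencies still sum to zero. Neither edge was a bridge, so this merges the two components, a contradiction.

**Counting.** Fix $d$ and $m$.

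- There are at most $n^md^d$ sequences of sample indices.
- There are at most $(d+3)^{(d+3)/2}\le(2d)^d$ pairings.
- A flow on a connected graph is determined by its values outside a spanning tree. So each connected graph carries at most $L^{(d+3)/2-m}$ flows.

By the moment–cumulant formula, each cumulant has modulus at most $(d+1)^dU^{(d+3)/2}$. The left side of (17) is therefore at most
$$U^3L^{3/2}\sum_{d=3}^D\ \sum_{1\le m\le d/3}\Big(\frac{CUD^3\sqrt L}{\sigma^2}\Big)^d\Big(\frac nL\Big)^m\le U^3L^{3/2}\sum_{d\ge3}d\,\Big(\frac{C^3U^3D^9\sqrt L\max\{n,L\}}{\sigma^6}\Big)^{d/3}.$$
If the constant $c$ in Theorem 4 is small enough, the last ratio is at most $1/8$. This proves (17). Averaging over $\mathcal M$ completes the proof. $\square$

**From the signal to the bispectrum.** The set $\{X:\sum_k|x_k|^4\le3L\}$ is convex and shift-invariant, and it contains the signal w.h.p. Projecting an estimator onto it then does not increase $\rho$. For two vectors in this set, Cauchy–Schwarz gives
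$$\|B(\hat x)-B(x)\|_F^2\le27L^2\rho(X,\hat X).$$
So any estimator with $\mathbb E\rho\to0$ yields an estimator of $B(x)$ with vanishing relative mean squared error. The task that Theorem 4 rules out for low-degree polynomials is therefore solvable whenever the signal can be estimated consistently.
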